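\documentclass[10pt,onecolumn,draftcls]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{Feedback Optimization with State Constraints through Margin-Scaled Safe Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Feedback optimization} uses measurements to drive a stable plant to an optimal steady state. When state constraints must hold throughout the transient, the design based on high-order control barrier functions needs the full plant model, and its convergence guarantees cover only optima at which no state constraint is active. We remove both restrictions. Our controller is a \emph{safe gradient flow} whose speed is limited by the measured constraint margin. Of the plant, it uses only the steady-state sensitivity. For nonlinear plants and nonconvex problems, we prove safety at all times and convergence to the set of critical points, from every strictly feasible steady state and from any prescribed compact set of initial conditions that are strictly safe under constant input. Isolated local optima are asymptotically stable relative to the invariant safe set, also on the constraint boundary. With a vanishing back-off and standard nondegeneracy conditions, convergence is exponential: accuracy $\delta$ is reached from initial margin $h_0$ in time $O(\log(1/h_0)+\log(1/\delta))$. An example shows that no controller can improve this order.
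\end{abstract}

\section{Introduction}
In \emph{feedback optimization}, an optimization algorithm is placed in closed loop with a stable plant, so that the plant settles at the solution of a steady-state optimization problem \cite{survey}. Without state constraints, the approach needs little model information beyond the sensitivity of the steady state to the input, and it converges globally to critical points even for nonconvex costs \cite{timescale}.

Delimpaltadakis, Mestres, Cort\'es and Heemels \cite{source} showed how to enforce state constraints during the transient, by combining \emph{safe gradient flows} (SGFs) \cite{sgf} with high-order \emph{control barrier functions} (CBFs). Their main result \cite[Thm.~IV.6]{source} is local asymptotic stability of optima in the interior of the state constraint set. They list three open issues: spurious equilibria on the boundary, the local nature of the guarantee, and the need for a plant model. Their sequel \cite{journal} obtains global stability for a class of strongly convex problems, again with an interior optimum and a full model. Both papers treat boundary optima only approximately, by regularizing the cost. This leaves open the case in which \emph{the state constraints determine the optimum}.

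\subsection*{Contributions}
We give \emph{a controller that is safe at all times, uses only the steady-state sensitivity, and converges to exact critical points, whether or not state constraints are active there}. A new controller is necessary, because a boundary optimum need not even be an equilibrium of the closed loop of \cite{source,journal} (Section~\ref{ex:source}). Our results are the following:
\begin{itemize}
\item We prove safety and well-posedness for any finite number of constraints, with no relative-degree assumption. The invariant set contains all feasible steady states, and can be made to contain any compact set of points that are strictly safe under constant input;
\item We prove that every trajectory starting in this set with positive margin converges to the set of critical points, and that isolated local optima are asymptotically stable (Thm.~\ref{thm:global}). Neither convexity nor interiority is assumed. This excludes limit cycles and convergence to spurious equilibria;
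\item We prove that a vanishing back-off gives exponential convergence to boundary optima, with explicit dependence on the initial margin (Thm.~\ref{thm:rate}). Strict complementarity is not needed;
\item We show that this dependence is of optimal order among all controllers, and that non-critical boundary equilibria cannot in general be removed by any safe controller (Prop.~\ref{prop:lower});
\item We show that, after a model-based preliminary phase, the results cover every initial condition covered by the convergence theorems of \cite{source,journal}. For linear plants with convex constraints and bounded inputs, they cover almost every initial condition from which the constraints can be met at all (Prop.~\ref{prop:handover}).
\end{itemize}

\subsection*{Related work}
The closest result is the global stability theorem of \cite{journal}. It assumes a strongly convex steady-state cost, concavity of the constraints in the input, an inactive input constraint at the optimum, positivity of the high-order CBF at the optimal input for \emph{every} safe state, and an inequality between the plant's Lyapunov and Lipschitz constants. We need none of these. The SGF was introduced in \cite{sgf} and used as a feedback controller in \cite{chen}, where state constraints hold only asymptotically.

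Multiplying a direction field by a safety margin is the principle of the \emph{explicit reference governor} \cite{erg1,erg2}. There the margin is computed from a model, the target is given, and a fixed static margin keeps the reference away from the boundary. The learning reference governor \cite{lrg} limits reference changes using continuity bounds in place of a model, also for a given target. Reference governors have been combined with CBFs \cite{freire,nakano} and, for discrete-time linear plants, with online convex optimization \cite{nonhoff}. The scheme of \cite{nakano} converges to stationary points of a filtered flow, and to the target if the latter is interior to a convex admissible set. Shangguan et al.~\cite{shangguan} add Lyapunov-based margins to a distributed SGF with strongly convex costs. They use a model-based tracking layer, and obtain convergence from regularity hypotheses on the augmented quadratic program and a small-gain argument. They also describe a two-layer method for boundary optima tailored to convex constraints (their reference 20), which we know only through that description. To our knowledge, neither Thm.~\ref{thm:global} nor the matching bounds of Thm.~\ref{thm:rate} and Prop.~\ref{prop:lower} have appeared before.

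Several of our tools are borrowed. Adding the cost to a Lyapunov function of the plant is the standard timescale argument \cite{timescale,source}. The value function in the proof of Thm.~\ref{thm:rate} is due to \cite{sgf} and is also used in \cite{shangguan}. Tilting a direction into the feasible set through a second subproblem comes from feasible-direction methods \cite{herskovits,panier}. Prop.~\ref{prop:lower} rests on the classical undershoot caused by a real unstable zero \cite{seron}.

\section{Preliminaries}\label{sec:prelims}
We write $s_+:=\max\{s,0\}$, and $F\asymp G$ if $G/C\le F\le CG$ for a constant $C>0$. Consider the problem $\min_u F(u)$ s.t. $a_i(u)\ge0$, with finitely many twice continuously differentiable functions. At a feasible point $u$ with active set $J:=\{i:a_i(u)=0\}$, we use the following conditions:
\begin{itemize}
\item \emph{Mangasarian-Fromovitz Constraint Qualification} (MFCQ): some vector $v$ satisfies $\nabla a_i(u)^\top v>0$ for all $i\in J$.
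\item \emph{Linear Independence Constraint Qualification} (LICQ): the vectors $\nabla a_i(u)$, $i\in J$, are linearly independent.
\item \emph{Second-Order Sufficient Condition} (SOSC): $u$ is a Karush-Kuhn-Tucker (KKT) point with multiplier $\lambda$, and $v^\top(\nabla^2F(u)-\sum_i\lambda_i\nabla^2a_i(u))v>0$ for every $v\ne0$ such that $\nabla a_i(u)^\top v\ge0$ for all $i\in J$, with equality if $\lambda_i>0$.
\end{itemize}
We need two standard facts on the quadratic program (QP) $\min_q\frac12\|q+p\|^2$ s.t. $Gq\ge r$, as a function of its data $(p,G,r)$:
\begin{itemize}
\item[(F1)] If the QP is strictly feasible, then for nearby data its minimizer exists and is continuous in the data \cite{hogan}.
\item[(F2)] If the rows of $G$ that are active at the minimizer are linearly independent, then for nearby data the minimizer and the multiplier exist, are unique, and are Lipschitz in the data \cite{robinson}.
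\end{itemize}
We also use Barbalat's lemma: a uniformly continuous integrable function on $[0,\infty)$ tends to zero \cite{khalil}. A point $z_*$ in the closure of a forward-invariant set $\mathcal S$ is \emph{asymptotically stable relative to} $\mathcal S$ if, for each neighborhood of $z_*$, all solutions starting in $\mathcal S$ close enough to $z_*$ stay in that neighborhood and converge to $z_*$.

\section{Problem Statement}
The plant is
\begin{equation}\label{eq:plant}
\dot\xi(t)=f(\xi(t),\upsilon(t)),
\end{equation}
with state $\xi(t)\in\real^n$ and input $\upsilon(t)\in\real^m$. We write $z=(x,u)$ for points and $\zeta=(\xi,\upsilon)$ for trajectories.

\begin{assumption}[Stable plant]\label{as:plant}
The map $f$ is continuously differentiable. For each constant input $u$, system \eqref{eq:plant} has a globally exponentially stable equilibrium $w(u)$.
\end{assumption}

This is the stability assumption of \cite{source}; no uniformity in $u$ is required. The goal is to steer \eqref{eq:plant} to a solution of
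\begin{equation}\label{eq:problem}
\min_{x,u}\ \Phi(x,u)\quad\text{s.t.}\quad x=w(u),\qquad c_i(x,u)\ge0,\ \ i\in\Ic,
\end{equation}
while keeping $\zeta(t)\in\Xc:=\{z:c_i(z)\ge0,\ i\in\Ic\}$ for all $t\geq 0$. The finite set $\Ic$ is split into the \emph{input constraints} $\Ic_u$, which depend on $u$ alone, and the \emph{state constraints} $\Ic_s\neq\emptyset$. The \emph{margin} is
\[
h(z):=\min_{i\in\Ic_s}c_i(z).
\]
The setting of \cite{source} has one constraint of each kind. For a function $F$ of $(x,u)$, define
\[
\bar F(u):=F(w(u),u),\qquad \nabla_wF(x,u):=\frac{\partial w}{\partial u}(u)^\top\nabla_xF(x,u)+\nabla_uF(x,u),
\]
so that $\nabla\bar F(u)=\nabla_wF(w(u),u)$. Eliminating $x$ turns \eqref{eq:problem} into the \emph{reduced problem} of minimizing $\bar\Phi$ over $\Uc:=\{u:\bar c_i(u)\ge0,\ i\in\Ic\}$. The \emph{critical points} (KKT points) of \eqref{eq:problem} are the pairs $(w(u),u)$ with $u$ a KKT point of the reduced problem. MFCQ, LICQ and SOSC always refer to the reduced problem.

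\begin{assumption}[Regularity]\label{as:reg}
The functions $\Phi$, $c_i$ and $w$ are twice continuously differentiable. The set $\Uc$ is nonempty and compact, and MFCQ holds at each of its points.
\end{assumption}

\section{Margin-scaled SGFs for feedback optimization with state constraints}
Given $\alpha>0$ and a back-off $\rho\ge0$, let
\begin{equation}\label{eq:qp}
d_\rho(z):=\left\{\begin{aligned}
\argmin_q\ &\tfrac12\|q+\nabla_w\Phi(z)\|^2\\
\text{s.t. }\ &\nabla_wc_i(z)^\top q+\alpha c_i(z)\ge0,&& i\in\Ic_u,\\
&\nabla_wc_i(z)^\top q+\alpha c_i(z)\ge\rho,&& i\in\Ic_s.
\end{aligned}\right.
\end{equation}
For parameters $\epsilon>0$ and $\kappa\ge0$, the controller is
\begin{equation}\label{eq:controller}
d(z):=d_{\kappa\|d_0(z)\|}(z),\qquad
\sigma(z):=\frac{h(z)_+}{h(z)_++\|d(z)\|},\qquad
g(z):=\epsilon\,\sigma(z)\,d(z),
\end{equation}
with $\sigma(z):=0$ if $h(z)\le0$. The closed loop is
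\begin{equation}\label{eq:loop}
\dot\xi=f(\xi,\upsilon),\qquad\dot\upsilon=g(\xi,\upsilon),
\end{equation}
and its solutions are understood to be continuously differentiable. Evaluating $g$ takes one QP if $\kappa=0$ and two otherwise. It requires the measured state and $\frac{\partial w}{\partial u}$, but not $f$, $w$, or a Lyapunov function. As usual in feedback optimization, the admissible gains depend on bounds on the plant.

The design has three parts. The direction $d_0$ is the SGF of \cite{sgf,chen}, which vanishes at a feasible steady state exactly when that steady state is critical. The factor $\sigma$ imposes the speed limit
\begin{equation}\label{eq:speed}
\|\dot\upsilon\|\le\epsilon\,h(\xi,\upsilon)_+,
\end{equation}
so that the lag of the plant shrinks together with the margin. Being a scalar, $\sigma$ does not distort the direction, as a high-order CBF constraint does. Finally, the back-off keeps the trajectory from using up its margin, and hence its speed, while it is still far from a critical point.

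The statements below are proved in Section~\ref{sec:proofs}.

\subsection{Constraint satisfaction}
Let $\varphi_t(x,u)$ be the state of \eqref{eq:plant} at time $t$, starting from $x$ under the constant input $u$. Fix a closed ball $\Bc\subset\real^m$ whose interior contains $\Uc$.

\begin{lemma}[Uniform decay]\label{lem:frozen}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold. There is $a>0$ such that, for every closed ball $K\subset\real^n$, there is $M\ge1$ with
\[
\|\varphi_t(z)-w(u)\|\le Me^{-2at}\|x-w(u)\|,\qquad\Big\|\frac{\partial\varphi_t}{\partial z}(z)\Big\|\le M,
\]
for all $z=(x,u)\in K\times\Bc$ and $t\ge0$.
\end{lemma}

The analysis uses the worst future margin under constant input (cf.~\cite{erg2}) and a measure of the plant's lag:
\[
H(z):=\inf_{t\ge0}h(\varphi_t(z),u),\qquad N(z):=\sup_{t\ge0}e^{at}\|\varphi_t(z)-w(u)\|,
\]
the latter for $u\in\Bc$. The controller computes neither. The points that are strictly safe under constant input form the set $\Oc:=\{z\in\Xc:H(z)>0\}$, a strict version of the maximal output admissible set \cite{gilbert}. For $\theta>0$, define
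\[
\Cc_\theta:=\{z\in\Xc:\ u\in\Uc,\ H(z)\ge\theta N(z)\},\qquad\Cc_\theta^+:=\Cc_\theta\cap\Oc.
\]

\begin{proposition}[Size of the safe set]\label{prop:sets}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold.
\begin{enumerate}
\item The set $\Cc_\theta$ is compact and contains all feasible points of \eqref{eq:problem}. The set $\Cc_\theta\setminus\Cc_\theta^+$ consists of the feasible points with $h=0$.
\item The set $\Cc_\theta^+$ is a neighborhood, relative to $\Xc$, of each feasible point with $h>0$. Its closure contains all feasible points.
\item Each compact subset of $\Oc$ lies in $\Cc_\theta^+$ for all sufficiently small $\theta$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Safety]\label{prop:safety}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold, and let $\theta>0$. There is $\epsilon_s>0$, independent of $\alpha$ and $\kappa$, such that the following holds for $\epsilon\in(0,\epsilon_s]$. Every solution of \eqref{eq:loop} starting in $\Cc_\theta^+$ remains in $\Cc_\theta^+\subseteq\Xc$, and every solution starting in $\Cc_\theta\setminus\Cc_\theta^+$ is constant.
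\end{proposition}

\begin{remark}[Inexact sensitivities]
The proof uses only \eqref{eq:speed} and the input constraints of \eqref{eq:qp}. Safety therefore persists under arbitrary errors in $\frac{\partial w}{\partial u}$, for as long as the solution exists.
\end{remark}

\subsection{Well-posedness: feasibility and continuity}
\begin{proposition}[Well-posedness]\label{prop:wp}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold, and let $\theta>0$.
\begin{enumerate}
\item If $\kappa=0$, then for every $\alpha>0$ the map $g$ is defined and continuous on a neighborhood of $\Cc_\theta$.
\item If LICQ holds on $\Uc$, there is $\alpha_*>0$ and, for each $\alpha\ge\alpha_*$, there is $\kappa_*>0$ such that $g$ is defined and Lipschitz on a neighborhood of $\Cc_\theta$ for all $\kappa\in[0,\kappa_*]$.
\end{enumerate}
In both cases, if $\epsilon\le\epsilon_s$, solutions from $\Cc_\theta$ exist and all of them extend to $[0,\infty)$. In case 2 they are unique.
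\end{proposition}

Below, $\alpha_*$ and $\kappa_*$ denote the values constructed in the proof of this proposition.

\subsection{Critical points, equilibria and convergence to optimizers}
Our first main result needs no back-off and no condition on $\alpha$.

\begin{theorem}[Global convergence and stability of optima]\label{thm:global}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold, let $\theta>0$, and take $\kappa=0$. There is $\epsilon_*>0$ such that, for all $\epsilon\in(0,\epsilon_*]$ and all $\alpha>0$:
\begin{enumerate}
\item Every solution of \eqref{eq:loop} starting in $\Cc_\theta^+$ satisfies all constraints for all $t\ge0$ and converges to the set of critical points of \eqref{eq:problem}.
\item Every local minimizer $z_*$ of \eqref{eq:problem} that is an isolated critical point is asymptotically stable relative to $\Cc_\theta^+$, whether $h(z_*)>0$ or $h(z_*)=0$.
\end{enumerate}
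In particular, if \eqref{eq:problem} has only one critical point, it is the global minimizer, and its region of attraction contains all of $\Cc_\theta^+$.
\end{theorem}

Every critical point is an equilibrium of \eqref{eq:loop}, and by item 1 every equilibrium in $\Cc_\theta^+$ is critical. The non-critical feasible points with $h=0$ are also equilibria, but no solution from $\Cc_\theta^+$ accumulates at any of them. Prop.~\ref{prop:lower} shows that such equilibria are in general unavoidable.

\begin{remark}[Comparison with the local theorem of \cite{source}]\label{rem:local}
The local statement in item 2 does not need compactness of $\Uc$ or MFCQ away from $u_*$. Suppose that MFCQ holds at $u_*$ with a unit vector $v$, and add the input constraint $r^2-\|u-u_*\|^2\ge0$. For small $r$, the new problem satisfies Assumption~\ref{as:reg}. Indeed, $v$ is an MFCQ vector inside the ball. On its boundary, $u_*-u+\frac r2v$ is one, because $\nabla\bar c_i(u)^\top(u_*-u)=O(r^2)$ for each original constraint active at $u$. The added constraint is inactive in \eqref{eq:qp} near $z_*$, so it does not change the controller there.

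The hypotheses of \cite[Thm.~IV.6]{source} imply our smoothness assumptions and MFCQ at $u_*$. By Prop.~\ref{prop:sets}, we thus obtain local asymptotic stability relative to $\Xc$ in every case covered by that theorem.
\end{remark}

With $\kappa=0$, convergence to a boundary optimum can be as slow as a power of $t$ (Section~\ref{ex:slow}). Our second main result shows that the back-off removes this loss. Define the steady-state SGF and the residual by
\[
\bar d(u):=d_0(w(u),u),\qquad S(z):=\|\bar d(u)\|+N(z).
\]
On $\Cc_\theta$, the residual vanishes exactly at the critical points.

\begin{theorem}[Convergence rates]\label{thm:rate}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold, with LICQ on $\Uc$. Let $\theta>0$, $\alpha\ge\alpha_*$ and $\kappa\in(0,\kappa_*]$. There is $\epsilon_*>0$ such that, for each $\epsilon\in(0,\epsilon_*]$, both conclusions of Thm.~\ref{thm:global} hold. Moreover, for solutions with $\zeta(0)=z_0\in\Cc_\theta^+$:
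\begin{enumerate}
\item There is $C>0$, independent of $z_0$, such that
\[
\int_T^\infty S(\zeta(t))^2\,dt\le C\qquad\text{for }T=C\log\big(1+1/h(z_0)\big).
\]
Hence, for every $\delta>0$, a point with $S\le\delta$ is reached by time $T+C/\delta^2$.
\item If SOSC holds at a critical point $z_*$, there are $C,\nu>0$ such that, for all $z_0\in\Cc_\theta^+$ near $z_*$ and all $t\ge0$,
\begin{equation}\label{eq:rate}
\|\zeta(t)-z_*\|\le C\|z_0-z_*\|\min\Big\{1,\ \Big(1+\frac{\|z_0-z_*\|}{h(z_0)}\Big)e^{-\nu t}\Big\}.
\end{equation}
If, in addition, $z_*$ is the only critical point, then \eqref{eq:rate} holds for all $z_0\in\Cc_\theta^+$.
\end{enumerate}
\end{theorem}

The last case includes all problems with LICQ, strongly convex $\bar\Phi$ and concave $\bar c_i$. There, the time needed to reach and keep accuracy $\delta$ is $O(\log(1/h(z_0))+\log(1/\delta))$ as $h(z_0),\delta\to0$.

\subsection{Enlarging the set of initial conditions}
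The set $\Cc_\theta^+$ need not contain the safe set of \cite{source}, which can include points where the input has to move quickly to avoid a violation. Such points can be handled by a preliminary phase, after which one switches once to \eqref{eq:controller}. That phase and the choice of the switching time may use the model. Let $\Vc$ be the set of all $\zeta(0)$ for which some continuously differentiable input keeps $\zeta(t)\in\Xc$ for all $t\ge0$.

\begin{proposition}[Reaching the safe set]\label{prop:handover}
Let Assumptions \ref{as:plant} and \ref{as:reg} hold, and let $\theta>0$. In each of the following cases, $z_0$ can be steered into $\Cc_\theta^+$ in finite time without leaving $\Xc$:
\begin{enumerate}
\item $z_0\in\Oc$;
\item some controller steers $z_0$ within $\Xc$ asymptotically to a feasible point with $h>0$;
\item $f(x,u)=Ax+Bu$, all $c_i$ are concave, the input constraints define a bounded set, and $z_0\in\operatorname{int}\Vc$.
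\end{enumerate}
\end{proposition}

Thms.~\ref{thm:global} and \ref{thm:rate} apply from the switching time on. Case 2 contains every safe initial condition for which the theorems of \cite{source,journal} prove convergence. In case 3 the set $\Vc$ is convex, so $\Vc\setminus\operatorname{int}\Vc$ has measure zero. The set of initial conditions is then the largest possible, up to a null set.

\section{Examples}
All three examples are worked out analytically.

\subsection{A boundary optimum missed by high-order CBFs}\label{ex:source}
Take the plant and the state constraint of \cite[Sec.~V]{source}:
\[
\dot\xi=A\xi+\upsilon,\qquad A=\begin{pmatrix}-1.6&-0.1\\-1.0&-0.8\end{pmatrix},\qquad h(x)=1-\frac{(x_1-0.2)^2}{4}-(x_2-0.3)^2.
\]
Use the input constraint $25-\|u\|^2\ge0$ and the cost $\Phi(x)=\|x-(0.2,2)\|^2$. Feasible steady states have $|u_1|\le3.65$ and $|u_2|\le3.24$, so the input constraint is inactive on $\Uc$ and LICQ holds. The problem is strongly convex, and its optimizer $x_*=(0.2,1.3)$ has $h(x_*)=0$. Thus Thm.~\ref{thm:rate} gives \eqref{eq:rate} on all of $\Cc_\theta^+$.

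At this optimizer, the high-order CBF constraint of \cite{source,journal} reads $\nabla h(x_*)^\top q\ge0$. Their controller vanishes there only if $-\epsilon A^{-\top}\nabla\Phi(x_*)=\lambda\nabla h(x_*)$ for some $\lambda\ge0$. Multiplying by $A^\top$ gives $(0,1.4\epsilon)=\lambda(2,1.6)$, which is impossible. The optimizer is therefore not an equilibrium of their closed loop for any choice of parameters.

\subsection{Limits that apply to every controller}
Consider
\begin{equation}\label{eq:nmp}
\begin{gathered}
\dot\xi_1=-\xi_1+\upsilon,\qquad\dot\xi_2=\xi_1-\xi_2,\qquad\Phi(x)=\tfrac12\|x-(2,2)\|^2,\\
c_1=2x_2-x_1,\qquad c_2=1-x_1,\qquad c_3=4-u^2.
\end{gathered}
\end{equation}
Here $w(u)=(u,u)$, $\Uc=[0,1]$ and $\bar\Phi(u)=(u-2)^2$. Assumptions \ref{as:plant} and \ref{as:reg} and LICQ hold. The only critical point is $z_*=(1,1,1)$, and it satisfies SOSC.

\begin{proposition}[Lower bound]\label{prop:lower}
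Let \eqref{eq:nmp} start at the steady state $z_0=(s,s,s)$ with $s\in[0,\frac12]$, so that $h(z_0)=s$. Let $\upsilon$ be any measurable input that keeps $\zeta(t)\in\Xc$ for all $t\ge0$.
\begin{enumerate}
\item If $s=0$, then $\xi(t)=0$ for all $t\ge0$.
\item If $s>0$, then $\|\zeta(t)-z_*\|\ge\frac14\min\{1,e^{-t}/h(z_0)\}$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

By item 1, every safe controller is trapped at a non-critical feasible point. Hence no design can replace $\Cc_\theta^+$ by $\Cc_\theta$ in Thm.~\ref{thm:global}. By item 2, both logarithms in our settling time are necessary, even with a full model and no limit on $\dot\upsilon$.

\subsection{The role of the back-off}\label{ex:slow}
Let $\dot\xi=-\xi+\upsilon$ in $\real^2$, with $h=x_2$, input constraint $1-\|u\|^2\ge0$ and cost $\Phi=\frac12u_1^2+u_2$. LICQ holds, and the origin satisfies SOSC. Take $\kappa=0$, $\alpha>1$ and $\epsilon$ as in Thm.~\ref{thm:global}. Start at a steady state near the origin with $u_1,u_2>0$. The solution stays near the origin, where $d_0=(-u_1,-\alpha x_2)$.

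Since $\upsilon_2$ decreases, $\xi_2\ge\upsilon_2$. Hence $\upsilon_2/\upsilon_1^\alpha$ is nonincreasing. Also $\xi_2\asymp\upsilon_2$, by \eqref{eq:cone} below. Then \eqref{eq:speed} gives $|\dot\upsilon_1|\le C\upsilon_1^\alpha$, so $\upsilon_1(t)$ is at least a positive multiple of $(1+t)^{-1/(\alpha-1)}$. Thus \eqref{eq:rate} fails without the back-off.

\section{Conclusions}
Limiting the speed of an SGF by the measured margin enforces state constraints at all times without a dynamic model. It also preserves convergence to critical points, including those on the boundary. A vanishing back-off gives settling times of optimal order. Three limitations remain: a) the gain must be small, with a threshold that depends on bounds on the plant; b) initial conditions that are unsafe under constant input need a separate preliminary phase; c) the controller stops at every steady state with zero margin, even for plants that could leave it safely. Time-varying disturbances and measurement noise are not treated here.

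\section{Technical proofs}\label{sec:proofs}
\begin{proof}[\textbf{Proof of Lemma \ref{lem:frozen}}]
By exponential stability, $A(u):=\frac{\partial f}{\partial x}(w(u),u)$ is Hurwitz \cite[Cor.~4.3]{khalil}. The solution $P(u)\succ0$ of $A(u)^\top P+PA(u)=-I$ is continuous in $u$. Set $a:=1/(8\max_{\Bc}\|P\|)$. By uniform continuity, there is $r>0$ such that, for $u\in\Bc$ and $x$ in the ellipsoid
\[
E(u):=\{x:(x-w(u))^\top P(u)(x-w(u))<r\},
\]
the matrix $J=\frac{\partial f}{\partial x}(x,u)$ satisfies $J^\top P(u)+P(u)J\preceq-\frac12I\preceq-4aP(u)$. On $E(u)$, the vector $f(x,u)$ is an average of such matrices applied to $x-w(u)$. Hence $E(u)$ is forward invariant under the constant input $u$. Inside it, both $\varphi_t-w(u)$ and the solutions of the variational equation decay at rate $2a$ in the $P(u)$-norm.

The sets $\{z\in K\times\Bc:\varphi_T(z)\in E(u)\}$ are relatively open, increase with $T$, and cover $K\times\Bc$. By compactness, one of them equals $K\times\Bc$; fix that $T$. All constant-input trajectories from $K\times\Bc$, and their limits, then lie in one closed ball, on which the derivative of $f$ is bounded. Gr\"onwall's inequality on $[0,T]$ and the decay after $T$ give the first estimate. In the same way, the transition matrix of the variational equation satisfies $\|\Psi(t,s)\|\le M'e^{-2a(t-s)}$ for $t\ge s\ge0$, uniformly in $z$. The second estimate follows from
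\[
\frac{\partial\varphi_t}{\partial x}=\Psi(t,0),\qquad\frac{\partial\varphi_t}{\partial u}=\int_0^t\Psi(t,s)\frac{\partial f}{\partial u}(\varphi_s,u)\,ds.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Prop. \ref{prop:sets}}]
Let $K$ be any closed ball. By Lemma~\ref{lem:frozen}, $H$ is an infimum of functions with a common Lipschitz constant on $K\times\Bc$, so it is Lipschitz there. On the same set,
\begin{equation}\label{eq:N}
\|x-w(u)\|\le N(z)\le M\|x-w(u)\|,
\end{equation}
and the supremum defining $N$ can be restricted to $t\le a^{-1}\log M$. Thus $N$ is Lipschitz on $K\times\Bc$ as well. Taking $t=0$ and $t\to\infty$ gives $H(z)\le\min\{h(z),\bar h(u)\}$. Consequently, if $u$ satisfies the input constraints and $H(z)\ge0$, then $z\in\Xc$ and $u\in\Uc$.

The set $\Cc_\theta$ is closed. It is bounded because $\theta\|x-w(u)\|\le\bar h(u)$ on it. At a feasible point, $N=0$ and $H=h\geq 0$. Conversely, $z\in\Cc_\theta$ and $H(z)=0$ force $x=w(u)$. This proves item 1.

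Near a feasible point with $h>0$, continuity gives $H>\theta N$. If $v$ is an MFCQ vector at $u\in\Uc$, then all $\bar c_i(u+sv)$ are positive for small $s>0$. These two facts prove item 2. For item 3, take $\theta\le\min H/(1+\max N)$, with the extrema over the given compact set.
\end{proof}

\emph{Constants.} From now on $\theta$ is fixed, and $K$ is a closed ball with $\Cc_\theta\subset\operatorname{int}(K\times\Bc)$. Take a closed ball in $\real^{n+m}$ containing $(\varphi_t(z),u)$ for all $z\in K\times\Bc$ and $t\ge0$. Let $L>0$ bound
\begin{itemize}
\item on that ball, the norms of $\nabla_w\Phi$ and $\nabla_wc_i$, and the Lipschitz constants of $c_i$, $\nabla_w\Phi$ and $\nabla_wc_i$;
\item on $K\times\Bc$, the Lipschitz constants of $H$ and $N$;
\item on $\Bc$, the norms of $\nabla^2\bar\Phi$ and $\nabla^2\bar c_i$.
\end{itemize}
The number $L$ does not depend on $\epsilon,\alpha,\kappa$. The letter $C$ denotes positive constants that may change from line to line, and never depend on $t$ or on the initial condition. Differential inequalities for Lipschitz functions of time are meant almost everywhere.

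Since $|h(\varphi_t(z),u)-\bar h(u)|\le LN(z)$ for all $t\ge0$, we have
\begin{equation}\label{eq:compare}
H\le\min\{h,\bar h\}\le\max\{h,\bar h\}\le H+2LN\qquad\text{on }K\times\Bc.
\end{equation}
In particular,
\begin{equation}\label{eq:cone}
N\le\bar h/\theta\quad\text{and}\quad h\asymp\bar h\asymp H\qquad\text{on }\Cc_\theta.
\end{equation}

\begin{proof}[\textbf{Proof of Prop. \ref{prop:safety}}]
For $i\in\Ic_u$, the QP gives $\dot c_i\ge-\epsilon\sigma\alpha c_i$. The right side is nonnegative whenever $c_i\le0$, so the input constraints are preserved.

By definition, $H(\varphi_s(z),u)\ge H(z)$ and $N(\varphi_s(z),u)\le e^{-as}N(z)$ for $s\ge0$. Along a solution, $\xi(t+s)=\varphi_s(\zeta(t))+o(s)$. Therefore, while $\zeta\in\operatorname{int}(K\times\Bc)$,
\begin{equation}\label{eq:HN}
\dot H\ge-L\|\dot\upsilon\|,\qquad\dot N\le-aN+L\|\dot\upsilon\|.
\end{equation}
Set
\[
\epsilon_s:=\frac{a\theta}{L(1+\theta)(\theta+2L)}.
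\]
Whenever $H-\theta N\le0$, inequality \eqref{eq:compare} gives $h_+\le(\theta+2L)N$. By \eqref{eq:speed} and \eqref{eq:HN}, at such times
\[
\frac{d}{dt}(H-\theta N)\ge\big(a\theta-\epsilon L(1+\theta)(\theta+2L)\big)N\ge0.
\]
So $H-\theta N$ cannot become negative. A solution from $\Cc_\theta$ thus stays in $\Cc_\theta$ as long as it stays in $\operatorname{int}(K\times\Bc)$. As $\Cc_\theta$ is a compact subset of that interior, it never leaves.

Finally, \eqref{eq:speed}, \eqref{eq:cone} and \eqref{eq:HN} give $\dot H\ge-CH$ and $|\frac{d}{dt}\bar h|\le C\bar h$. By the first inequality, $H$ stays positive if it starts positive. If $H$ starts at zero, then the solution starts at a steady state, and the second inequality gives $\bar h\equiv0$. Hence $\dot\upsilon\equiv0$, and the solution is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Prop. \ref{prop:wp}}]
We start with three observations. First, the map $(s,q)\mapsto sq/(s+\|q\|)$, extended by zero at the origin, is Lipschitz on $[0,\infty)\times\real^m$. It therefore suffices to prove the claimed regularity for $d$. Second, $q=0$ is feasible in \eqref{eq:qp} when $z\in\Xc$ and $\rho=0$. Since $d_0$ is the projection of $-\nabla_w\Phi$ onto a convex set containing $0$,
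\begin{equation}\label{eq:descent}
\nabla_w\Phi^\top d_0\le-\|d_0\|^2,\qquad\|d_0\|\le L,\qquad\|d_0+\nabla_w\Phi\|\le L\qquad\text{on }\Cc_\theta.
\end{equation}
Third,
\begin{equation}\label{eq:active}
z\in\Cc_\theta,\ c_i(z)=0\quad\Longrightarrow\quad\bar c_i(u)=0,\ \ \nabla_wc_i(z)=\nabla\bar c_i(u).
\end{equation}
This is immediate for $i\in\Ic_u$. For $i\in\Ic_s$, the hypothesis forces $H(z)=0$, hence $x=w(u)$.

\textbf{Item 1.} Let $z\in\Cc_\theta$, and let $v$ be an MFCQ vector at $u$. By \eqref{eq:active}, $q=sv$ is strictly feasible in \eqref{eq:qp} with $\rho=0$, for small $s>0$. Fact (F1) gives the claim.

\textbf{Item 2.} There is $\gamma>0$ such that, for all $z\in\Cc_\theta$,
\[
\Big\|\sum_i\lambda_i\nabla_wc_i(z)\Big\|\ge\gamma\|\lambda\|_1\quad\text{whenever $\lambda$ is supported on }\{i:c_i(z)\le\gamma\}.
\]
Otherwise, take counterexamples with $\gamma\to0$ and $\|\lambda\|_1=1$. By \eqref{eq:active}, a limit point of them contradicts LICQ. Put
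\[
\alpha_*:=4L(1+L/\gamma),
\]
and let $\alpha\ge\alpha_*$ and $z\in\Cc_\theta$. If constraint $i$ of the QP is active at $d_0(z)$, then \eqref{eq:descent} gives $c_i(z)\le L^2/\alpha\le\gamma$. So the active rows are linearly independent. The multiplier satisfies $d_0+\nabla_w\Phi=\sum_i\lambda_i\nabla_wc_i$, and hence
\begin{equation}\label{eq:lambda}
\|\lambda\|_1\le L/\gamma.
\end{equation}
By (F2) and compactness, there are a compact neighborhood $\Nc$ of $\Cc_\theta$ and numbers $\rho_0,\Lambda>0$ such that the minimizer and the multiplier of \eqref{eq:qp} are $\Lambda$-Lipschitz functions of $(z,\rho)\in\Nc\times[0,\rho_0]$. Choose $\kappa_*>0$ with
\[
\kappa_*\max_{\Nc}\|d_0\|\le\rho_0,\qquad\kappa_*\Lambda\le\tfrac18.
\]
Then $d$ is defined and Lipschitz on $\Nc$ for $\kappa\in[0,\kappa_*]$.

The claims on solutions follow from the Peano and Picard theorems, Prop.~\ref{prop:safety}, and compactness of $\Cc_\theta$.
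\end{proof}

Along a solution, define the controller's clock
\[
\tau(t):=\epsilon\int_0^t\sigma(\zeta(s))\,ds,\qquad\text{so that}\qquad\dot\upsilon=\dot\tau\,d,\quad0\le\dot\tau\le\epsilon.
\]
The danger of a speed limit is that $\tau$ could stay bounded, leaving the trajectory stalled at a non-critical boundary point. The next lemma excludes this.

\begin{lemma}[No stalling]\label{lem:clock}
In either case of Prop.~\ref{prop:wp}, let $\epsilon\le\epsilon_s$, and let $\zeta$ be a solution starting in $\Cc_\theta^+$.
\begin{enumerate}
\item We have $\tau(t)\to\infty$ and
\begin{equation}\label{eq:margin}
\frac{d}{dt}\bar h(\upsilon)\ge\dot\tau\big(\kappa\|d_0(\zeta)\|-C\bar h(\upsilon)\big).
\end{equation}
\item Let $V$ be Lipschitz and $\omega$ continuous on $\Cc_\theta$, with $\omega(w(u),u)=\|\bar d(u)\|$ for $u\in\Uc$. If
\begin{equation}\label{eq:dissipation}
\dot V\le-\tfrac14\dot\tau\,\omega^2-aN^2
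\end{equation}
along $\zeta$, then $\zeta$ converges to the set of critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $t$, the derivative of $\bar h(\upsilon)$ equals that of $\bar c_i(\upsilon)$ for an index $i\in\Ic_s$ attaining the minimum. For this index, $c_i(\zeta)\le\bar h+LN$, and the QP gives
\[
\nabla\bar c_i(\upsilon)^\top d\ge\nabla_wc_i(\zeta)^\top d-LN\|d\|\ge\kappa\|d_0\|-\alpha(\bar h+LN)-LN\|d\|.
\]
Since $d$ is bounded on $\Cc_\theta$ and $N\le\bar h/\theta$, this proves \eqref{eq:margin}. It follows that $\bar h(\upsilon(t))\ge\bar h(\upsilon(0))e^{-C\tau(t)}$. If $\tau$ were bounded, then $\bar h$ would be bounded away from zero. By \eqref{eq:cone}, so would $h$, and therefore so would $\dot\tau$. This contradicts boundedness of $\tau$, and item 1 follows.

As $V$ is bounded, \eqref{eq:dissipation} gives $\int_0^\infty N^2dt<\infty$ and $\int_0^\infty\omega^2d\tau<\infty$. The function $N(\zeta(t))$ is bounded and Lipschitz in $t$, so $N\to0$ by Barbalat's lemma. Hence $\omega(\zeta)-\|\bar d(\upsilon)\|\to0$.

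Since $\dot\tau>0$ and $\tau\to\infty$, we may use $\tau\in[0,\infty)$ as the time variable. In this variable $\upsilon$ is Lipschitz, so $\|\bar d(\upsilon)\|$ is uniformly continuous. The function $\omega(\zeta)$ differs from it by a continuous function that tends to zero, so it is uniformly continuous too. Barbalat's lemma gives $\omega\to0$. Every limit point of $\zeta$ therefore satisfies $x=w(u)$, $u\in\Uc$ and $\bar d(u)=0$. At such a point, the KKT conditions of \eqref{eq:qp} with $\rho=0$ and $q=0$ are those of the reduced problem.
\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{thm:global}}]
Take $\epsilon_*:=\min\{\epsilon_s,a/(3L^2)\}$ and $V(z):=\bar\Phi(u)+N(z)^2$. We have $\|\nabla\bar\Phi(u)-\nabla_w\Phi(z)\|\le LN$. By \eqref{eq:HN} and \eqref{eq:descent},
\[
\dot V\le\dot\tau\big(-\|d_0\|^2+3LN\|d_0\|\big)-2aN^2\le-\tfrac14\dot\tau\|d_0\|^2-(2a-3L^2\epsilon)N^2,
\]
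where we used $3LN\|d_0\|\le\frac34\|d_0\|^2+3L^2N^2$. Thus \eqref{eq:dissipation} holds with $\omega=\|d_0\|$. Item 1 follows from Prop.~\ref{prop:safety} and Lemma~\ref{lem:clock}.

The minimizer in item 2 is strict: nearby feasible points with the same cost would be local minimizers, hence critical by MFCQ. By \eqref{eq:N}, $V$ then has a strict local minimum on $\Cc_\theta$ at $z_*$. Since $V$ is continuous and nonincreasing along solutions, a solution starting close enough to $z_*$ stays in any prescribed closed ball around it. If the ball contains no other critical point, item 1 gives convergence to $z_*$.

For the last claim, a global minimizer exists by compactness of $\Uc$, and it is critical by MFCQ.
\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{thm:rate}}]
Write $D(u):=\|\bar d(u)\|$, so that $S=D+N$. Let $\lambda(u)$ be the multiplier of the QP that defines $\bar d(u)$. By the proof of Prop.~\ref{prop:wp}, both $\bar d$ and $\lambda$ are Lipschitz on a neighborhood of $\Uc$, and
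\begin{equation}\label{eq:stationarity}
\bar d+\nabla\bar\Phi=\sum_i\lambda_i\nabla\bar c_i.
\end{equation}
On $\Cc_\theta$ we have $\|d_0-\bar d\|\le\Lambda N$ and $\|d-d_0\|\le\frac18\|d_0\|$. Therefore
\begin{equation}\label{eq:perturb}
\|d-\bar d\|\le\tfrac18D+2\Lambda N,\qquad\|d\|\le CS,\qquad\|d_0\|\ge S-(1+\Lambda)N.
\end{equation}

\textbf{Step 1: a merit function.} Because of the back-off, $d$ need not be a descent direction for $\bar\Phi$. We use instead the value function of \cite{sgf},
\[
\psi(u):=\bar\Phi(u)+\frac1\alpha\,\ell(u,\bar d(u),\lambda(u)),
\]
where
\[
\ell(u,q,\lambda):=\nabla\bar\Phi(u)^\top q+\tfrac12\|q\|^2-\sum_i\lambda_i\big(\nabla\bar c_i(u)^\top q+\alpha\bar c_i(u)\big).
\]
Let $(q,\lambda)$ and $(q',\lambda')$ be the primal-dual solutions at two nearby points $u$ and $u'$. The saddle-point inequalities give
\[
\ell(u',q',\lambda)-\ell(u,q',\lambda)\le\ell(u',q',\lambda')-\ell(u,q,\lambda)\le\ell(u',q,\lambda')-\ell(u,q,\lambda').
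\]
By continuity of $\nabla_u\ell$, $\bar d$ and $\lambda$, both outer terms equal $\nabla_u\ell(u,q,\lambda)^\top(u'-u)+o(\|u'-u\|)$. So $\psi$ is continuously differentiable near $\Uc$, and \eqref{eq:stationarity} yields
\begin{equation}\label{eq:gradpsi}
\nabla\psi=-\bar d+\frac1\alpha Q\bar d,\qquad Q:=\nabla^2\bar\Phi-\sum_i\lambda_i\nabla^2\bar c_i.
\end{equation}
By \eqref{eq:lambda} and the choice of $\alpha_*$, we have $\|Q\|\le\alpha/4$ on $\Uc$. Hence
\begin{equation}\label{eq:psi}
\nabla\psi^\top\bar d\le-\tfrac34D^2,\qquad\|\nabla\psi\|\le\tfrac54D\qquad\text{on }\Uc.
\end{equation}

\textbf{Step 2: global convergence.} Let $V(z):=\psi(u)+N(z)^2$. From \eqref{eq:perturb} and \eqref{eq:psi}, $\nabla\psi^\top d\le-\frac12D^2+\frac52\Lambda DN$. With \eqref{eq:HN} and Young's inequality,
\begin{align*}
\dot V&\le\dot\tau\Big(-\tfrac12D^2+\tfrac52\Lambda DN+2LN\big(\tfrac98D+2\Lambda N\big)\Big)-2aN^2\\
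&\le-\tfrac14\dot\tau D^2-(2a-C_0\epsilon)N^2,
\end{align*}
where $C_0:=(\frac52\Lambda+\frac94L)^2+4L\Lambda$. Take $\epsilon_*:=\min\{\epsilon_s,a/C_0\}$ and fix $\epsilon\in(0,\epsilon_*]$. Then \eqref{eq:dissipation} holds with $\omega=D$. Prop.~\ref{prop:safety} and Lemma~\ref{lem:clock} give the first conclusion of Thm.~\ref{thm:global}.

\textbf{Step 3: stability.} Let $z_*$ be a local minimizer and an isolated critical point. As before, it is a strict minimizer. Consider the auxiliary flow $y'=\bar d(y)$. It leaves $\Uc$ invariant, because $\nabla\bar c_i^\top\bar d\ge-\alpha\bar c_i$. By \eqref{eq:descent}, it satisfies $\nabla\bar\Phi^\top\bar d\le-D^2$. Hence its solutions from $y(0)=u\in\Uc$ near $u_*$ converge to $u_*$. If $z_*$ is the only critical point, this holds for all $u\in\Uc$. Since $\bar d$ is Lipschitz, $D(y(s))\ge D(u)e^{-Cs}$. For all such $u$, \eqref{eq:psi} gives
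\begin{equation}\label{eq:growth}
\psi(u)-\psi(u_*)\ge\frac34\int_0^\infty D(y(s))^2ds\ge\frac{D(u)^2}{C}.
\end{equation}
Thus $V$ has a strict local minimum on $\Cc_\theta$ at $z_*$. The second conclusion of Thm.~\ref{thm:global} follows as in its proof.

\textbf{Step 4: the controller regains speed in logarithmic time.} Consider the ratio of residual to margin,
\[
R(t):=S(\zeta(t))/\bar h(\upsilon(t)),
\]
which is finite because $\zeta(t)\in\Cc_\theta^+$. The Lipschitz property of $\bar d$, together with \eqref{eq:HN} and \eqref{eq:perturb}, gives $\dot S\le C\|\dot\upsilon\|\le C\dot\tau S$. From \eqref{eq:margin}, \eqref{eq:perturb} and $N\le\bar h/\theta$, we get $\frac{d}{dt}\bar h\ge\dot\tau(\kappa S-C\bar h)$. Moreover, $\|d\|/h\le CR$ by \eqref{eq:cone} and \eqref{eq:perturb}. So there is $C_1\ge1$, independent of the solution, such that
\[
\dot R\le\dot\tau R\,(C_1-\kappa R),\qquad\dot\tau=\frac{\epsilon}{1+\|d\|/h}\ge\frac{\epsilon}{1+C_1R}.
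\]
Set $R_*:=\max\{1,2C_1/\kappa\}$ and $\mu:=\epsilon\kappa/(4C_1)$. Whenever $R\ge R_*$,
\[
\dot R\le-\frac{\epsilon}{2C_1R}\cdot\frac{\kappa R^2}{2}=-\mu R.
\]
Hence $R(t)\le\max\{R_*,R(0)e^{-\mu t}\}$. For
\[
t\ge T_1:=\mu^{-1}\log(1+R(0)),
\]
we therefore have $R\le R_*$ and $\dot\tau\ge\epsilon/(1+C_1R_*)$. This lower bound does not depend on the margin. With \eqref{eq:dissipation}, it gives
\begin{equation}\label{eq:fullspeed}
\dot V\le-S^2/C\qquad\text{for }t\ge T_1.
\end{equation}
Both $V$ and $S$ are bounded on $\Cc_\theta$. In particular, $R(0)\le C/h(z_0)$, so $T_1\le C\log(1+1/h(z_0))$. Integrating \eqref{eq:fullspeed} proves item 1.

\textbf{Step 5: an error bound.} Let SOSC hold at $z_*$. Then $z_*$ is a strict local minimizer, and its KKT multiplier is $\lambda(u_*)$. We claim that
\begin{equation}\label{eq:errorbound}
\|u-u_*\|\le CD(u)\qquad\text{near }u_*.
\end{equation}
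Bounds of this type are standard in nonlinear programming; we include the argument. If the claim fails, there are $u_k\to u_*$ with $t_k:=\|u_k-u_*\|>0$ and $\bar d(u_k)=o(t_k)$. Since $\lambda$ is Lipschitz, along a subsequence
\[
(u_k-u_*)/t_k\to v\ne0,\qquad(\lambda(u_k)-\lambda(u_*))/t_k\to\eta.
\]
Subtract \eqref{eq:stationarity} at $u_*$ from \eqref{eq:stationarity} at $u_k$, and divide by $t_k$. In the limit,
\[
Q(u_*)v=\sum_i\eta_i\nabla\bar c_i(u_*).
\]
Let $s_{k,i}:=\nabla\bar c_i(u_k)^\top\bar d(u_k)+\alpha\bar c_i(u_k)\ge0$ be the slacks of the QP. If $i$ is active at $u_*$, then $s_{k,i}/t_k\to\alpha\nabla\bar c_i(u_*)^\top v$, so $\nabla\bar c_i(u_*)^\top v\ge0$. If this inequality is strict, or if $i$ is inactive, then $s_{k,i}>0$ for large $k$. In that case $\lambda_i(u_k)=0$ for large $k$, and hence $\lambda_i(u_*)=\eta_i=0$. Thus $v$ is one of the directions tested in SOSC, and
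\[
v^\top Q(u_*)v=\sum_i\eta_i\nabla\bar c_i(u_*)^\top v=0.
\]
This contradiction proves \eqref{eq:errorbound}. In particular, $z_*$ is an isolated critical point, so Step 3 applies.

\textbf{Step 6: the exponential estimate.} Near $u_*$, we have $D\asymp\|u-u_*\|$ by \eqref{eq:errorbound} and the Lipschitz property of $\bar d$. By \eqref{eq:gradpsi}, $\psi(u)-\psi(u_*)\le C\|u-u_*\|^2$ there. Combining these facts with \eqref{eq:N} and \eqref{eq:growth},
\begin{equation}\label{eq:equivalence}
V(z)-V(z_*)\asymp S(z)^2\asymp\|z-z_*\|^2
\end{equation}
on a neighborhood of $z_*$ in $\Cc_\theta$. By Step 3, solutions starting near $z_*$ stay in this neighborhood. If $z_*$ is the only critical point, all three functions in \eqref{eq:equivalence} are continuous and positive on $\Cc_\theta\setminus\{z_*\}$, the first one by \eqref{eq:growth}. Then \eqref{eq:equivalence} holds on all of $\Cc_\theta$, by compactness.

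The function $V-V(z_*)$ is nonincreasing along the solution. By \eqref{eq:fullspeed} and \eqref{eq:equivalence}, there is $\nu\in(0,\mu]$, independent of $z_0$, such that $\dot V\le-2\nu(V-V(z_*))$ for $t\ge T_1$. Therefore
\[
\|\zeta(t)-z_*\|\le C\|z_0-z_*\|\min\{1,e^{-\nu(t-T_1)}\}.
\]
Finally, $e^{\nu T_1}\le1+R(0)\le C\big(1+\|z_0-z_*\|/h(z_0)\big)$ by \eqref{eq:cone} and \eqref{eq:equivalence}. This proves \eqref{eq:rate}.
\end{proof}

\begin{proof}[\textbf{Proof of Prop. \ref{prop:handover}}]
Case 2 follows from item 2 of Prop.~\ref{prop:sets}. Case 1 reduces to case 2 by holding the input constant.

In case 3, MFCQ provides a steady state at which all $c_i$ are positive. Shift coordinates so that this point is the origin. Since $z_0\in\operatorname{int}\Vc$, there is $s_0\in(0,1)$ with $z_0/s_0\in\Vc$. Let $\hat\zeta=(\hat\xi,\hat\upsilon)$ be a trajectory from $z_0/s_0$ that stays in $\Xc$. It is bounded, because $A$ is Hurwitz and $\hat\upsilon$ is bounded.

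For $\beta>0$, let $s(t):=s_0e^{-\beta t}$ and apply the input $\upsilon:=s\hat\upsilon$ from $z_0$. The resulting state is $\xi=s\hat\xi+y$, where
\[
\dot y=Ay+\beta s\hat\xi,\qquad y(0)=0.
\]
Thus $\sup_t\|y(t)\|\to0$ as $\beta\to0$. Since $1-s\ge1-s_0$, for small $\beta$ the point $(y/(1-s),0)$ lies in $\Xc$ at all times. By convexity of $\Xc$, so does
\[
\zeta=s\hat\zeta+(1-s)\big(y/(1-s),0\big).
\]
Moreover $\upsilon\to0$, hence $\zeta\to0$, and case 2 applies.
\end{proof}

\begin{proof}[\textbf{Proof of Prop. \ref{prop:lower}}]
Along any trajectory in $\Xc$,
\[
\dot\xi_2=\xi_2-c_1(\xi)\le\xi_2,\qquad\frac{d}{dt}(1-\xi_2)=-(1-\xi_2)+c_2(\xi)\ge-(1-\xi_2).
\]
Let $s=0$. The first inequality gives $\xi_2\le0$. If $\xi_2(t_0)<0$ for some $t_0$, it also gives $\xi_2(t)\to-\infty$. This is impossible, because the plant is stable and $|\upsilon|\le2$. Hence $\xi_2\equiv0$, and $\xi_1=\dot\xi_2+\xi_2\equiv0$.

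Let $s>0$ and $t_1:=\log(1/(2s))$. The first inequality gives $1-\xi_2\ge\frac12$ on $[0,t_1]$. For $t\ge t_1$, the second gives $1-\xi_2(t)\ge\frac12e^{-(t-t_1)}=e^{-t}/(4s)$. The claim follows from $\|\zeta-z_*\|\ge1-\xi_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{survey} A.~Hauswirth, Z.~He, S.~Bolognani, G.~Hug, and F.~D\"orfler, ``Optimization algorithms as robust feedback controllers,'' arXiv:2103.11329.
\bibitem{timescale} A.~Hauswirth, S.~Bolognani, G.~Hug, and F.~D\"orfler, ``Timescale separation in autonomous optimization,'' \emph{IEEE Trans. Automatic Control}, vol.~66, 2021.
\bibitem{source} G.~Delimpaltadakis, P.~Mestres, J.~Cort\'es, and W.P.M.H.~Heemels, ``Feedback optimization with state constraints through control barrier functions,'' arXiv:2504.00813, 2025.
\bibitem{sgf} A.~Allibhoy and J.~Cort\'es, ``Control barrier function based design of gradient flows for constrained nonlinear programming,'' \emph{IEEE Trans. Automatic Control}, vol.~69, 2024; arXiv:2204.01930.
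\bibitem{journal} G.~Delimpaltadakis, P.~Mestres, J.~Cort\'es, and W.P.M.H.~Heemels, ``Safe feedback optimization through control barrier functions,'' arXiv:2602.09928, 2026.
\bibitem{chen} Y.~Chen, L.~Cothren, J.~Cort\'es, and E.~Dall'Anese, ``Online regulation of dynamical systems to solutions of constrained optimization problems,'' arXiv:2311.18020, 2023.
\bibitem{erg1} E.~Garone and M.~M.~Nicotra, ``Explicit reference governor for constrained nonlinear systems,'' \emph{IEEE Trans. Automatic Control}, vol.~61, no.~5, pp.~1379--1384, 2016.
\bibitem{erg2} M.~M.~Nicotra and E.~Garone, ``The explicit reference governor: A general framework for the closed-form control of constrained nonlinear systems,'' \emph{IEEE Control Systems Magazine}, vol.~38, no.~4, pp.~89--107, 2018.
\bibitem{lrg} K.~Liu, N.~Li, I.~Kolmanovsky, D.~Rizzo, and A.~Girard, ``Safe learning reference governor: Theory and application to fuel truck rollover avoidance,'' arXiv:2101.09298, 2021.
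\bibitem{freire} V.~Freire and M.~M.~Nicotra, ``Using dynamic safety margins as control barrier functions,'' arXiv:2404.01445, 2024.
\bibitem{nakano} S.~Nakano, E.~Garone, and G.~Notomista, ``Optimization-free constrained control with guaranteed recursive feasibility: A CBF-based reference governor approach,'' arXiv:2604.04001, 2026.
\bibitem{nonhoff} M.~Nonhoff, M.~T.~Al~Torshan, and M.~A.~M\"uller, ``Robust control of constrained linear systems using online convex optimization and a reference governor,'' arXiv:2601.23160, 2026.
\bibitem{shangguan} Z.~Shangguan, W.~Xiao, B.~Yang, and X.~Guan, ``Reference-governed distributed safe gradient flow for safe optimal output agreement of multi-agent systems,'' arXiv:2607.02192, 2026.
\bibitem{herskovits} J.~Herskovits, ``A two-stage feasible directions algorithm for nonlinear constrained optimization,'' \emph{Mathematical Programming}, vol.~36, 1986.
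\bibitem{panier} E.~R.~Panier and A.~L.~Tits, ``On combining feasibility, descent and superlinear convergence in inequality constrained optimization,'' \emph{Mathematical Programming}, vol.~59, 1993.
\bibitem{seron} M.~M.~Seron, J.~H.~Braslavsky, and G.~C.~Goodwin, \emph{Fundamental Limitations in Filtering and Control}. Springer, 1997.
\bibitem{hogan} W.~W.~Hogan, ``Point-to-set maps in mathematical programming,'' \emph{SIAM Review}, vol.~15, 1973.
\bibitem{robinson} S.~M.~Robinson, ``Strongly regular generalized equations,'' \emph{Mathematics of Operations Research}, vol.~5, 1980.
\bibitem{khalil} H.~K.~Khalil, \emph{Nonlinear Systems}, 3rd ed. Prentice Hall, 2002.
\bibitem{gilbert} E.~G.~Gilbert and K.~T.~Tan, ``Linear systems with state and control constraints: The theory and application of maximal output admissible sets,'' \emph{IEEE Trans. Automatic Control}, vol.~36, 1991.
\end{thebibliography}

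\end{document}
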